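\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{intro}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gen}{\mathsf{g}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sto}{Sto}
\DeclareMathOperator{\codim}{codim}

\title[Gauss decompositions and the irregular Deligne--Simpson problem]{Gauss decompositions, flag varieties and the irregular Deligne--Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
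Wild character varieties parametrize meromorphic $G$-connections on a curve with prescribed formal data. Boalch's irregular Deligne--Simpson problem asks when they contain an irreducible connection. A second basic question is whether they are connected.

We answer both questions for every simply connected simple complex group $G$, provided that at one singular point all roots have slope at least one. This includes any unramified irregular pole with regular semisimple leading term. The genus, the other singularities and all formal monodromies are arbitrary. The results are as follows:
\begin{enumerate}
\item Every such wild character variety is irreducible or empty, and we determine when it is empty.
\item An irreducible connection exists except in two explicit families on $\mathbb{P}^1$, with one and two singular points.
\item Both statements follow from an irreducibility theorem for Gauss decompositions with prescribed torus part. It also shows that the toric moment maps of \'Alvarez's symplectic double groupoids over flag varieties have irreducible fibres.
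\end{enumerate}
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Moduli problems for flat connections can often be restated as factorization problems in a Lie group, and information travels in both directions. In \cite{Alv}, D.~\'Alvarez used moduli spaces to integrate the Poisson groupoids over flag varieties of J.-H.~Lu, V.~Mouquin and S.~Yu \cite{LMY}. He also identified the torus symmetries of the resulting symplectic double groupoids with those of P.~Boalch's fission spaces. Here we go in the other direction. We use flag varieties and generalized double Bruhat cells to understand the fibres of torus-valued moment maps, and through them the moduli spaces of meromorphic connections.

Let $G$ be a simply connected simple complex algebraic group of rank $r$, with maximal torus $T$. Fix a compact Riemann surface of genus $\gen$ with marked points $a_0,\dots,a_n$. At each $a_j$ fix an irregular type $Q_j$, possibly ramified or zero, and a class $\cC_j$ of formal monodromies. These data determine a \emph{wild character variety} \cite{Boa,BY}. The \emph{irregular Deligne--Simpson problem}, posed in \cite{Boa}, asks for which classes there is an irreducible connection with these formal data.

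Most of what is known concerns $GL_n$, where quivers are available. The tame problem is solved in \cite{CBH}, and C.~Shu \cite{Shu} proved that tame character varieties are irreducible without genericity assumptions. Irregular versions of the problem are treated in \cite{Boa2,Hir}, and generic wild character varieties are studied by point counting in \cite{HMW}.

For other groups, generic tame character varieties are counted in \cite{KNWG}, and \cite{HY} compares unramified wild character varieties with tame ones birationally. The closest work to ours is that of K.~Jakob and Z.~Yun \cite{JY}; see also \cite{KW}. They decide when there is a $G$-connection on $\mathbb{P}^1$ with one isoclinic and one regular singularity, and they find no obstruction for slope at least one. They do not prescribe the formal monodromy at the irregular point, and they do not require irreducibility, which is automatic only for elliptic slopes.

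The \emph{slope} $\sigma_\alpha$ of a root $\alpha$ at $a_0$ is the pole order of $\alpha(Q_0)$. We call $Q_0$ \emph{steep} if $\sigma_\alpha\geq1$ for all roots. Every nonzero unramified irregular type with regular leading coefficient is steep, and so is every isoclinic type of slope at least one. A point with $Q_j=0$ and central monodromy can be absorbed into $\cC_0$, so we assume throughout that there is no such point.

\begin{intro}
If $Q_0$ is steep, the wild character variety is irreducible or empty for every choice of the classes $\cC_j$. It can be empty only if $\gen=n=0$.
\end{intro}

To state the second result, take $h\in\cC_0$. This element normalizes $T$. For a nonzero cocharacter $\lambda$ of $T$ fixed by $h$, put
\[ \delta(\lambda)=\sum_{\langle\alpha,\lambda\rangle>0}(\sigma_\alpha-1). \]
We identify rational weights and coweights by the Killing form. Let $\chi_\lambda$ be the primitive character of $T$ that is a positive multiple of $\lambda$. It extends to the centralizer of $\lambda$, which contains $h$.

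\begin{intro}
If $Q_0$ is steep, the irregular Deligne--Simpson problem has a solution except in exactly the following cases.
\begin{enumerate}
\item[(a)] We have $\gen=n=0$, and some nonzero $\lambda$ fixed by $h$ satisfies either $\delta(\lambda)=0$, or $\delta(\lambda)=1$ and $\chi_\lambda(h)=1$.
\item[(b)] We have $\gen=0$, $n=1$, $Q_1=0$, and $G$ is $SL_{r+1}$, $Sp_{2r}$ or $Spin_{2r+1}$ with standard representation $V$. For some scalar $a$, the operator $x-a$ has rank one on $V$ for $x\in\cC_1$. Finally, $h$ acts as $a^{-1}$ on the weight space of a nonzero weight $\varepsilon$ of $V$ with $\delta(\varepsilon)=0$.
\end{enumerate}
\end{intro}

In (b) we take $r\geq2$ for the spin group. These two statements are Theorems \ref{thm:irr} and \ref{thm:ds}. They imply that an irreducible connection with a steep singularity is physically rigid whenever its moduli space has expected dimension zero; see Corollary \ref{cor:rigid}.

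Both results come from a statement about $G$ itself. Let $N_\pm$ be opposite maximal unipotent subgroups normalized by $T$. It is known that every noncentral conjugacy class meets $N_-tN_+$ for every $t\in T$. This is due to A.~Sourour \cite{Sou} for matrices and to E.~Ellers and N.~Gordeev in general; see \cite{CEG}. We determine the geometry of the intersection. The simplest case of Theorem \ref{thm:class} reads as follows.

\begin{intro}
Let $C$ be a noncentral conjugacy class and $t\in T$. Then $C\cap N_-tN_+$ is reduced, of pure codimension $r$ in $C$. It is reducible if and only if $x-\varepsilon(t)$ has rank one, for $x\in C$, on a fundamental representation with an extremal weight $\varepsilon$. Otherwise it is normal.
\end{intro}

Our method starts from the description of Stokes data by positive braids \cite{BBMY,HJ}. Steepness makes the braid divisible by the full twist, and this turns the monodromy relation into a Gauss decomposition. We then project to the flag variety, much as in A.~Mellit's cell decompositions \cite{Mel}. The fibres are level sets of minors on double Bott--Samelson cells \cite{SW,LMY}. They are connected because these minors have squarefree leading terms, a feature of Bott--Samelson coordinates that A.~Knutson used in \cite{Knu}. Finally, extra components force a group element to fix a divisor in a flag variety, and such elements are classified.

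We do not solve the problem when no singular point is steep. In particular, the tame problem for general $G$ and the case of small slopes lie outside this paper.

\section{Preliminaries}
All varieties are complex. A simply connected semisimple group can be treated one simple factor at a time, so we keep $G$ simple.

\subsection{Gauss decompositions and positive braids}\label{ss:words}
Let $B_\pm=TN_\pm$. Let $R\supset R_+$ be the roots and the positive roots, and let $W$ be the Weyl group. For $i\in I=\{1,\dots,r\}$ we have the simple root $\alpha_i$, the root subgroup $x_i(z)=\exp(ze_i)$, and the usual lift $\bar s_i$ of the simple reflection. These lifts define $\bar v\in G$ for every $v\in W$.

Let $\omega_i$ be the fundamental weights, $v_i$ the highest weight vectors, and $\Delta_i(g)=\langle v_i^*,gv_i\rangle$ the principal minors. We write $[g]_0=t$ if $g\in N_-tN_+$. The subvariety $N_-tN_+$ is defined by the $r$ equations $\Delta_i=\omega_i(t)$.

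For $J\subset I$ we denote by $P_J\supset B_+$ the standard parabolic subgroup. For a cocharacter $\lambda$, the group $P_\lambda$ consists of those $g$ for which $\lambda(s)g\lambda(s)^{-1}$ has a limit as $s\to0$. We write $L_\lambda$ for the centralizer of $\lambda$ and $U_\lambda^-$ for the unipotent radical of $P_{-\lambda}$. We use three standard facts:
\begin{itemize}
\item a noncentral element acts nontrivially on $G/P$ for every proper parabolic subgroup $P$;
\item a noncentral conjugacy class has dimension at least $2r$;
\item the closure of a nontrivial unipotent class contains the long root elements.
\end{itemize}

Let $\ii=(i_1,\dots,i_\ell)$ be a word in $I$, possibly empty, and let $\supp\ii$ be its set of letters. Put $w_k=s_{i_1}\cdots s_{i_k}$, $w=w_\ell$ and $\beta_k=w_{k-1}\alpha_{i_k}$. For $z\in\C^\ell$ define
\begin{equation}\label{eq:p}
p_\ii(z)=x_{i_1}(z_1)\bar s_{i_1}\cdots x_{i_\ell}(z_\ell)\bar s_{i_\ell}=x_{\beta_1}(z_1)\cdots x_{\beta_\ell}(z_\ell)\,p_\ii(0),
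\end{equation}
with suitable parametrizations $x_{\beta_k}$ of the root subgroups. We write $p=p_\ii$ when the word is understood.

Moving an element $b\in B_+$ through the factors gives an algebraic action of $B_+$ on $\C^\ell$ such that
\begin{equation}\label{eq:push}
b\,p(z)=p(b\cdot z)\,b',\qquad b'\in B_+,\quad [b']_0=w^{-1}([b]_0).
\end{equation}
The torus acts on $z_k$ through $\beta_k$. If $\ii$ is a reduced word for $v$, then $p$ is an isomorphism onto $(N_+\cap\bar vN_-\bar v^{-1})\bar v$. Hence two words representing the same positive braid give maps $p$ that differ by a $T$-equivariant isomorphism of their domains.

By a \emph{$G$-variety over $G$} we mean an irreducible $G$-variety $M$ with a morphism $\mu:M\to G$ that is equivariant for conjugation. Our main object is the scheme
\begin{equation}\label{eq:Y}
Y_t(M)=\{(m,z)\in M\times\C^\ell\mid \mu(m)p(z)\in N_-tN_+\},\qquad t\in T.
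\end{equation}
It is cut out by $r$ equations, so each of its components has codimension at most $r$. The functions $\Delta_i(\mu(m)p(z))$ are invariant under the subgroup $T^w$ of $w$-fixed points, so $T^w$ acts on $Y_t(M)$.

\begin{defi}
A point $(y,z)\in G\times\C^\ell$ is \emph{stable} if there is no nonzero cocharacter $\lambda$ of $T^w$ for which $\lambda(s)\cdot(y,z)$ has a limit in $G\times\C^\ell$ as $s\to0$.
\end{defi}

\subsection{Stokes representations and wild character varieties}\label{ss:wild}
We follow \cite{Boa,BY}. Let $\zeta$ be a local coordinate. An \emph{irregular type} is an element $Q\in\zeta^{-1/e}\mathfrak t[\zeta^{-1/e}]$ whose continuation once around $0$ equals $uQ$ for some $u\in W$. Its centralizer $H$ is a Levi subgroup. Its \emph{exponential torus} is the smallest subtorus of $T$ whose Lie algebra contains the coefficients of $Q$.

A root $\alpha$ \emph{supports} a direction $d$ if the leading term of $\alpha(Q)$ is real and negative along $d$. Such directions are called \emph{singular}. The Stokes group $\Sto_d$ is the product of the root subgroups of the roots supporting $d$. Let $d_1<\dots<d_s$ be the singular directions in one turn. The \emph{fission space} is
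\[ \mathcal A(Q)=G\times H\bar u^{-1}\times\Sto_{d_1}\times\dots\times\Sto_{d_s}. \]
By \cite{BY} it is a twisted quasi-Hamiltonian $G\times H$-space, with action and moment map
\[ (g,k)\cdot(c,h,S)=(kcg^{-1},khk^{-1},kSk^{-1}),\qquad (c^{-1}hS_s\cdots S_1c,\ h^{-1}). \]
As for any quasi-Hamiltonian space, the corank of the moment map at a point equals the dimension of the stabilizer \cite{AMM,ABM}.

Now take irregular types $Q_0,\dots,Q_n$ and $H_j$-conjugacy classes $\cC_j\subset H_j\bar u_j^{-1}$. Let $\mu_j$ be the $G$-valued moment map of $\mathcal A(Q_j)$. The scheme $\cR(\cC)$ of \emph{Stokes representations} consists of the points of $G^{2\gen}\times\prod_j\mathcal A(Q_j)$ satisfying
\begin{equation}\label{eq:rel}
c_0=1,\qquad h_j\in\cC_j,\qquad \prod_{i=1}^{\gen}[A_i,B_i]\;\mu_n\cdots\mu_1\mu_0=1 .
\end{equation}
The group $\mathbf H=\prod_jH_j$ acts on it, and its orbits classify the connections with the given formal data. Replacing the classes by their closures gives $\cR(\overline\cC)$. The \emph{wild character variety} is the affine quotient $\mathfrak M(\cC)=\cR(\overline\cC)\git\mathbf H$.

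A Stokes representation is \emph{irreducible} if no proper parabolic subgroup contains all the $A_i,B_i$ together with the formal monodromies, Stokes multipliers and exponential tori, each conjugated by the corresponding $c_j^{-1}$. An irreducible representation has a closed orbit and a finite stabilizer \cite{BY2}.

Suppose that $Q_0$ is steep, so that $H_0=T$. Let $M$ be the variety of all the data away from $a_0$, with $h_j\in\cC_j$ and no relation imposed. Put
\begin{equation}\label{eq:M}
\mu=\Big(\prod_i[A_i,B_i]\;\mu_n\cdots\mu_1\Big)^{-1}:M\to G .
\end{equation}
This is a smooth $G$-variety over $G$. Using the closures of the classes we get $\overline M$ instead. The next statement is proved in Appendix \ref{app}.

\begin{prop}\label{pro:dict}
Let $Q_0$ be steep and $h\in\cC_0$. For a suitable choice of $B_+$ there is a word $\ii$ such that $t=h\,p(0)$ lies in $T$ and the following hold.
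\begin{enumerate}
\item There are $\mathbf H$-equivariant isomorphisms $\cR(\cC)\cong T\times^{T^w}Y_t(M)$ and $\cR(\overline\cC)\cong T\times^{T^w}Y_t(\overline M)$.
\item For a cocharacter $\lambda$ of $T^w$, the number of $k$ with $\langle\beta_k,\lambda\rangle>0$ is $\delta(\lambda)$.
\item If $(m,z)\in Y_t(M)$ and $(\mu(m),z)$ is stable, then the corresponding Stokes representation is irreducible. The converse holds if $\gen=0$ and either $n=0$, or $n=1$ and $Q_1=0$.
\end{enumerate}
\end{prop}

\section{Gauss decompositions of conjugacy classes}
We now study \eqref{eq:Y} when $M$ is a conjugacy class $C$ or its closure, with $\mu$ the inclusion. The word $\ii$ and the element $t$ are arbitrary.

\subsection{Level sets of minors in Bott--Samelson coordinates}
Write $Z_\ii(t)=Y_t(\{1\})\subset\C^\ell$.

\begin{lem}\label{lem:cell}
Let $J=\supp\ii$. If $\omega_j(t)\neq1$ for some $j\notin J$, then $Z_\ii(t)$ is empty. Otherwise it is nonempty, connected and of pure codimension $|J|$.
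\end{lem}
\begin{proof}
Put $f_j=\Delta_j\circ p$. The element $x_i(z)\bar s_i$ fixes $v_j$ for $j\neq i$, and it sends $v_i$ to $\bar s_iv_i\pm zv_i$. Thus $f_j=1$ for $j\notin J$, which gives the first claim.

Appending a letter $i$ with coordinate $z_k$ leaves $f_j$ unchanged for $j\neq i$. It replaces $f_i$ by $\pm z_kf_i$ plus a polynomial in the earlier coordinates. So for $j\in J$, in the lexicographic order with $z_\ell>\dots>z_1$, the leading monomial of $f_j$ is
\[ m_j=\prod_{i_k=j}z_k . \]
These monomials are squarefree and involve disjoint sets of variables.

Choose positive integer weights for the $z_k$ so that each $m_j$ is the only monomial of top weight in $f_j$. Homogenize the polynomials $f_j-\omega_j(t)$, $j\in J$, with a new variable $s$ of weight one. They define a weighted cone $\mathcal Z\subset\C^{\ell+1}$. Its section $\mathcal Z_0=\mathcal Z\cap\{s=0\}$ is defined by the $m_j$, so it is reduced of pure dimension $\ell-|J|$.

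Every component of $\mathcal Z$ contains the vertex. Hence $\mathcal Z$ is a complete intersection of pure dimension $\ell-|J|+1$, and it is smooth at the generic points of $\mathcal Z_0$. By Hartshorne's theorem \cite{Har}, any two components of a connected Cohen--Macaulay scheme are joined by a chain of components in which consecutive ones meet in codimension one. Two components of $\mathcal Z$ cannot share a component of $\mathcal Z_0$, by smoothness. Therefore $\mathcal Z\setminus\mathcal Z_0\cong Z_\ii(t)\times\C^*$ is nonempty and connected.
\end{proof}

\subsection{Critical points and stabilizers}
For the rest of this section we assume:
\begin{equation}\label{eq:ass}
C\text{ is noncentral,\quad or\quad}C=\{1\}\text{ and }\supp\ii=I.
\end{equation}
Let $X\subset C\times\C^\ell$ be the open set where $y\,p(z)\in N_-TN_+$. Define $\Phi:X\to T$ by $\Phi(y,z)=[y\,p(z)]_0$, so that $Y_t(C)=\Phi^{-1}(t)$. The next lemma says that $\Phi$ behaves like a moment map.

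\begin{lem}\label{lem:crit}
The orthogonal complement in $\mathfrak t$ of the image of $d\Phi$ at $(y,z)$ is the Lie algebra of the stabilizer of $(y,z)$ in $T^w$.
\end{lem}
\begin{proof}
Write $g=y\,p(z)=n_-tn_+$. Take $\eta\in\mathfrak t$ and put $\xi=\Ad(n_-)\eta\in\eta+\mathfrak n_-$. Then $\langle d\Phi\,\Phi^{-1},\eta\rangle=\langle dg\,g^{-1},\xi\rangle$. Let $p_k$ be the product of the first $k$ factors $x_{i_j}(z_j)\bar s_{i_j}$, and let $\xi_k=\Ad(y\,p_k)^{-1}\xi$. Varying $y$ and each $z_k$, we see that $\eta$ is orthogonal to the image if and only if
\begin{equation}\label{eq:crit}
\Ad(y)\xi=\xi,\qquad \langle\xi_{k-1},e_{i_k}\rangle=0\quad(1\le k\le\ell).
\end{equation}

Assume \eqref{eq:crit}. We have $\xi_\ell=\Ad(n_+^{-1})\eta\in\eta+\mathfrak n_+$. If $\xi_k\in\mathfrak b_+$, then $\xi_{k-1}\in\mathfrak b_+\oplus\mathfrak g_{-\alpha_{i_k}}$, and \eqref{eq:crit} gives $\xi_{k-1}\in\mathfrak b_+$. So all the $\xi_k$ lie in $\mathfrak b_+$. In particular $\xi=\xi_0\in\mathfrak b_+$, which forces $\xi=\eta$. Thus $\eta$ centralizes $y$.

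We now go upwards in $k$. If $\xi_{k-1}=w_{k-1}^{-1}\eta$, then $\xi_k$ is the sum of $w_k^{-1}\eta$ and $z_k\beta_k(\eta)$ times a nonzero vector of $\mathfrak g_{-\alpha_{i_k}}$. Since $\xi_k\in\mathfrak b_+$, we get $z_k\beta_k(\eta)=0$ and $\xi_k=w_k^{-1}\eta$. For $k=\ell$ this gives $w\eta=\eta$. So $\eta$ lies in the Lie algebra of the stabilizer.

Conversely, an element $\eta$ of that Lie algebra centralizes $g$, hence $n_-$. Then $\xi=\eta$ and $\xi_k=w_k^{-1}\eta$, so \eqref{eq:crit} holds.
\end{proof}

\begin{lem}\label{lem:sym}
Let $S\subset T^w$ be a subtorus.
\begin{enumerate}
\item Opposite characters of $S$ occur with equal multiplicities in $\C^\ell$. The same holds in $T_yC$ for every $y\in C$ fixed by $S$.
\item A cocharacter $\lambda$ acts trivially on $\C^\ell$ if and only if $\langle\alpha_i,\lambda\rangle=0$ for all $i\in\supp\ii$.
\item The torus $S$ acts on $C\times\C^\ell$ with finite kernel.
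\end{enumerate}
\end{lem}
\begin{proof}
The set $w_kR_+$ is obtained from $w_{k-1}R_+$ by replacing $\beta_k$ with $-\beta_k$. Since $w$ fixes $S$, the sets $R_+$ and $wR_+$ contain equally many roots with a given restriction to $S$. This proves (1) for $\C^\ell$. The space $T_yC$ is the image of $\Ad(y)-1$. This operator has the same rank on the mutually dual weight spaces $\mathfrak g_\chi$ and $\mathfrak g_{-\chi}$, which completes (1).

Part (2) follows by induction from $\beta_k=w_{k-1}\alpha_{i_k}$. A noncentral class is not contained in a proper Levi subgroup, so (3) follows from (2) and \eqref{eq:ass}.
\end{proof}

\begin{prop}\label{pro:sing}
If $Y_t(C)$ is nonempty, it is a reduced local complete intersection of pure codimension $r$. Its singular points are those with infinite stabilizer in $T^w$. It is normal unless it contains a point at which the fixed locus in $X$ of some cocharacter of $T^w$ has codimension two.
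\end{prop}
\begin{proof}
Only finitely many subtori $S$ occur as identity components of stabilizers. Fix one, of dimension $s$. The corresponding stratum $X_S$ is open in the smooth fixed locus $X^S$. By Lemma \ref{lem:sym}, the normal weights of $X^S$ come in opposite pairs and span the rational character space of $S$. So each component of $X_S$ has codimension $2d$ for some $d\geq s$.

By Lemma \ref{lem:crit}, $d\Phi$ has rank $r-s$ along $X_S$. It is $S$-invariant, so it vanishes on the nonzero weight spaces. Hence $\Phi|_{X_S}$ also has constant rank $r-s$. The part of $Y_t(C)$ in the given component of $X_S$ therefore has codimension $r+2d-s$ in $X$.

For $s\geq1$ this number exceeds $r$, and it equals $r+1$ only if $d=s=1$. For $s=0$ the map $\Phi$ is a submersion along $X_S$. The claims now follow from Serre's criteria for reducedness and normality.
\end{proof}

\subsection{Elements that fix a divisor in a flag variety}
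The \emph{corank} of a parabolic subgroup is the dimension of the centre of its Levi factor.

\begin{lem}\label{lem:div}
Let $x\in G$ be noncentral and let $P$ be a parabolic subgroup of corank $s\geq1$. Let $E\subset G/P$ be a closed irreducible set of fixed points of $x$, of codimension at most $s$. Then $P$ lies in the stabilizer of an extremal line of a fundamental representation $V$ with the following property. For some scalar $a$, the operator $x-a$ has rank one on $V$, and the image of $E$ in $\mathbb P(V)$ lies in $\mathbb P(\ker(x-a))$.
\end{lem}
Here an extremal line is a point of the closed $G$-orbit in $\mathbb P(V)$.

\begin{rema}\label{rem:katz}
Such elements are classified. A semisimple Lie algebra that acts irreducibly on $V$ and is normalized by a pseudo-reflection, possibly unipotent, is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$ \cite[Thm.~1.4]{Kat}. So $x-a$ has rank one on a fundamental representation only in these cases:
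\begin{itemize}
\item $G=SL_{r+1}$, and $x$ is a scalar multiple of a pseudo-reflection;
\item $G=Sp_{2r}$, and $\pm x$ is a transvection;
\item $G=Spin_{2r+1}$, and $x$ maps to minus a reflection.
\end{itemize}
In each case $V$ is the standard representation or its dual. All these classes have dimension $2r$, and only finitely many of them have a given value of $a$.
\end{rema}

\begin{proof}[Proof of Lemma \ref{lem:div}]
We have $E\neq G/P$ because $x$ is noncentral. Suppose that $s\geq2$. The parabolic subgroups $P'\supset P$ of corank $s-1$ generate $G$. So for one of them $E$ is not a union of fibres of $G/P\to G/P'$. The image of $E$ in $G/P'$ then has codimension at most $s-1$. By induction we may assume that $P$ is maximal and that $E$ is a prime divisor.

Embed $G/P$ in $\mathbb P(V)$, with $V$ fundamental. Being irreducible, $E$ lies in $\mathbb P(\ker(x-a))$ for a single $a$, and this kernel is a proper subspace. The bundle $\mathcal O(1)$ generates $\operatorname{Pic}(G/P)$. So a nonzero linear form vanishing on the kernel has divisor exactly $E$. Any two such forms are proportional, and hence the kernel is a hyperplane.
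\end{proof}

\subsection{Resonance and irreducibility}
\begin{defi}\label{def:res}
A noncentral class $C$ is \emph{resonant} for $(\ii,t)$ if there is an extremal weight $\varepsilon$ of a fundamental representation $V$ such that
\begin{itemize}
\item $\varepsilon$ is orthogonal to $\alpha_i$ for all $i\in\supp\ii$, and
\item $x-\varepsilon(t)$ has rank one on $V$ for $x\in C$.
\end{itemize}
The class $\{1\}$ is \emph{resonant} if there is a cocharacter $\lambda$ of $T^w$ such that $\langle\beta_k,\lambda\rangle\neq0$ for exactly two indices $k$, and $\chi_\lambda(t)=\chi_\lambda(p(0))$.
\end{defi}

\begin{thm}\label{thm:class}
Assume \eqref{eq:ass}. Then $Y_t(C)$ is nonempty, reduced and of pure codimension $r$. The following are equivalent:
\begin{enumerate}
\item $C$ is not resonant;
\item $Y_t(C)$ is irreducible;
\item $Y_t(C)$ contains a stable point.
\end{enumerate}
When they hold, $Y_t(C)$ is normal.
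\end{thm}

\begin{exa}
Let $G=SL_2$, let $\ii$ be empty and let $t=1$. For the nontrivial unipotent class, $Y_t(C)$ is the disjoint union of $N_+\setminus\{1\}$ and $N_-\setminus\{1\}$. So even connectedness can fail at a resonance.
\end{exa}

We need two more lemmas. Let $C$ be noncentral and $x\in C$. Put
\[ \widehat Y_t(x)=\{(g,z)\in G\times\C^\ell\mid (g^{-1}xg,z)\in Y_t(C)\}. \]
This scheme is smooth and surjective over $Y_t(C)$. Let $B_+\bar v_CB_+$ be the Bruhat cell that meets $C$ in a dense open set. Let $\widehat Y^\circ\subset\widehat Y_t(x)$ be the open subset where $g^{-1}xg$ lies in this cell.

\begin{lem}\label{lem:flag}
The set $\widehat Y^\circ$ is nonempty and connected. Suppose that an irreducible component of $\widehat Y_t(x)$ does not meet $\widehat Y^\circ$. Then $C$ is resonant, and on this component $g^{-1}xg\in P_J$ for some $J$ with $\supp\ii\subset J\neq I$.
\end{lem}
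\begin{proof}
We compute the fibres of the projection $\widehat Y_t(x)\to G/N_+$. Write $g^{-1}xg=n_1\bar vb$ with $n_1\in N_+$ and $b\in B_+$. Choose a reduced word $\mathbf v$ for $v$. The fibre over $gN_+$ consists of the pairs $(n,z)\in N_+\times\C^\ell$ with
\[ n^{-1}n_1\bar v\,b\,n\,p_\ii(z)\in N_-tN_+ . \]
We can write $n^{-1}n_1\bar v=p_{\mathbf v}(z')n'$ uniquely, with $n'\in N_+\cap\bar v^{-1}N_+\bar v$. Now move $n'bn$ to the right by \eqref{eq:push}. This identifies the fibre with
\[ (N_+\cap\bar v^{-1}N_+\bar v)\times Z_{\mathbf v\ii}(t'),\qquad t'=t\,w^{-1}([b]_0)^{-1}. \]
Put $J=\supp(\mathbf v\ii)$. By Lemma \ref{lem:cell}, the fibre is either empty, or connected of codimension $|J|$ in $N_+\times\C^\ell$. It is nonempty if $J=I$.

The class $C$ lies in no proper parabolic subgroup, so $J=I$ for $v=v_C$. Thus $\widehat Y^\circ$ is nonempty. Its components have codimension $r$, so they all dominate $G/N_+$. A general fibre is connected and meets all of them. Hence $\widehat Y^\circ$ is connected.

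Let $Y'$ be a component disjoint from $\widehat Y^\circ$, and take $v$ and $J$ at its generic point. The image of $Y'$ in $G/N_+$ has positive codimension, which is at most $r-|J|$. So $J\neq I$, and $g^{-1}xg\in P_J$ on $Y'$. The closure of the image of $Y'$ in $G/P_J$ satisfies the hypothesis of Lemma \ref{lem:div}. We obtain $j\notin J$ and a scalar $a$ such that $x-a$ has rank one on the $j$th fundamental representation and $g^{-1}xg\,v_j=av_j$ on $Y'$. Since $p(z)$ fixes $v_j$, we get $\omega_j(t)=a$. So $C$ is resonant, with $\varepsilon=\omega_j$.
\end{proof}

\begin{lem}\label{lem:rep}
Let $C$ be noncentral.
\begin{enumerate}
\item $Y_t(C)$ is dense in $Y_t(\overline C)$.
\item Let $(y,z)\in Y_t(\overline C)$ be fixed by a nonzero cocharacter $\lambda$ of $T^w$. Then there is $(y',z)\in Y_t(\overline C)$ whose $\lambda$-orbit has $(y,z)$ in its closure, and such that $y'$ lies in no proper parabolic subgroup containing $P_\lambda$.
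\end{enumerate}
\end{lem}
\begin{proof}
The boundary of $C$ is a finite union of smaller classes. By Proposition \ref{pro:sing}, the noncentral ones contribute sets of codimension greater than $r$ in $\overline C\times\C^\ell$. A central one contributes a set of codimension at least $2r$. This proves (1).

For (2) it suffices to find a suitable $y'\in\overline C\cap yU_\lambda^-$. Indeed, $\lambda(s)\cdot(y',z)$ then tends to $(y,z)$ as $s\to\infty$, and the equations of $Y_t$ are invariant.

If $y$ is noncentral, take $y'=u^{-1}yu$ for a general $u\in U_\lambda^-$. This works because $U^-_\lambda$ has a dense orbit in $G/P'$ for each $P'\supset P_\lambda$. If $y$ is central, then $y^{-1}C$ is a nontrivial unipotent class. In that case take $y'=y\,x_{-\theta}(1)$, where $\theta$ is the highest root of a Borel subgroup of $P_\lambda$ containing $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
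Lemmas \ref{lem:cell} and \ref{lem:flag} show that $Y_t(C)$ is nonempty. Proposition \ref{pro:sing} gives reducedness and the dimension.

\emph{Step 1: if $C$ is not resonant, then $Y_t(C)$ is normal.} Otherwise Proposition \ref{pro:sing} gives a point $(y,z)\in Y_t(C)$ at which the fixed locus of some $\lambda$ has codimension two. The element $y\,p(z)=n_-tn_+$ commutes with $\lambda$, so $n_\pm\in L_\lambda$.

If $C=\{1\}$, then exactly two of the numbers $\langle\beta_k,\lambda\rangle$ are nonzero, and the corresponding coordinates of $z$ vanish. By \eqref{eq:p} we get $\chi_\lambda(t)=\chi_\lambda(p(z))=\chi_\lambda(p(0))$. This is a resonance.

If $C$ is noncentral, then $\lambda$ acts nontrivially on $C$. By Lemma \ref{lem:sym}, it has one positive and one negative weight on $T_yC$, and it is orthogonal to $\alpha_i$ for $i\in\supp\ii$. The attracting set near $y$ is then a hypersurface of $C$ contained in $P_\lambda$. So $y$ fixes pointwise a divisor of $G/P_\lambda$ through the base point.

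Lemma \ref{lem:div} now gives an extremal weight vector $v_\varepsilon\in V$ whose line is stable under $P_\lambda$. It satisfies $yv_\varepsilon=av_\varepsilon$, where $y-a$ has rank one. The derived group of $L_\lambda$ fixes $v_\varepsilon$, and it contains $n_\pm$, $p(z)$ and the $\bar s_i$ for $i\in\supp\ii$. So $\varepsilon$ is orthogonal to these $\alpha_i$, and $\varepsilon(t)=a$. This is again a resonance.

\emph{Step 2: (1) implies (2).} For $C=\{1\}$, the scheme $Y_t(C)$ is normal, and it is connected by Lemma \ref{lem:cell}. For noncentral $C$, the scheme $\widehat Y_t(x)$ is normal by Step 1 and connected by Lemma \ref{lem:flag}. Hence
\begin{equation}\label{eq:hat}
\widehat Y_t(x)\text{ is normal and irreducible,}
\end{equation}
and so is $Y_t(C)$.

\emph{Step 3: (2) implies (3).} The points that have a limit under $\lambda$ form the closed set
\[ A_\lambda=\{(y,z)\mid y\in P_\lambda,\ z_k=0\text{ whenever }\langle\beta_k,\lambda\rangle<0\}. \]
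There are finitely many such sets. Suppose that $Y_t(C)$ is irreducible and has no stable point. Then its closure $Y_t(\overline C)$ lies in one $A_\lambda$ with $\lambda\neq0$. Taking a limit, we find a point of $Y_t(\overline C)$ fixed by $\lambda$.

For noncentral $C$, Lemma \ref{lem:rep} produces from it a point of $Y_t(\overline C)$ outside $A_\lambda$. For $C=\{1\}$, Lemma \ref{lem:sym} gives an index $k$ with $\langle\beta_k,\lambda\rangle<0$. Changing the $k$th coordinate of the fixed point then produces such a point, by invariance of the equations. Both cases are contradictions.

\emph{Step 4: a resonant noncentral class has no stable point.} Let $\varepsilon$ be as in Definition \ref{def:res}, and put $a=\varepsilon(t)$ and $J=\supp\ii$. Let $\lambda$ be a cocharacter that is a positive multiple of $\varepsilon$. It is fixed by $w$ and acts trivially on $\C^\ell$.

Grade $V$ by the sum of the fundamental coweights indexed by $I\setminus J$. No weight of $V$ differs from $\varepsilon$ by a nonzero combination of the $\alpha_i$ with $i\in J$, because it would be longer than $\varepsilon$. This has three consequences:
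\begin{itemize}
\item $p(z)$, which preserves the grading, fixes $v_\varepsilon$ and the dual weight vector $v_\varepsilon^*$;
\item the weights above $\varepsilon$ have strictly larger degree than $\varepsilon$;
\item the weights below $\varepsilon$ have strictly smaller degree.
\end{itemize}

Let $y\,p(z)=n_-tn_+$ with $y\in C$. The operator
\[ K=n_-^{-1}(y-a)=t\,n_+\,p(z)^{-1}-a\,n_-^{-1} \]
has rank one, and $\langle v_\varepsilon^*,Kv_\varepsilon\rangle=\varepsilon(t)-a=0$. Hence $Kv_\varepsilon=0$ or $v_\varepsilon^*K=0$. In the first case $yv_\varepsilon=av_\varepsilon$, so $y\in P_\lambda$. In the second case $v_\varepsilon^*n_+p(z)^{-1}=v_\varepsilon^*n_-^{-1}$. Comparing degrees, both sides equal $v_\varepsilon^*$. So $v_\varepsilon^*y=av_\varepsilon^*$, and $y\in P_{-\lambda}$. In neither case is $(y,z)$ stable.

\emph{Step 5: if $\{1\}$ is resonant, there is no stable point.} Let $\lambda$ be as in Definition \ref{def:res}, and let $b,c$ be the two indices. By Lemma \ref{lem:sym}, $\lambda$ acts on $z_b$ and $z_c$ with opposite weights. Put
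\[ D=X\cap\{z_bz_c=0\},\qquad \varphi=\chi_\lambda\circ\Phi-\chi_\lambda(p(0)). \]
No point of $D$ is stable, and $Y_t(\{1\})\subset\{\varphi=0\}$. So it is enough to show that $D=\{\varphi=0\}$.

First, $D$ is nonempty. Let $B_k=\bar w_kB_+\bar w_k^{-1}\cap L_\lambda$, a Borel subgroup of $L_\lambda$. Set $z_b=z_c=0$ and $l_k=x_{\beta_1}(z_1)\cdots x_{\beta_k}(z_k)\in L_\lambda$. We choose the other coordinates successively so that $l_kB_kl_k^{-1}$ is opposite to $B_-\cap L_\lambda$. This holds for $k=0$, and nothing changes at the steps $k=b,c$. At any other step $\beta_k$ is a simple root of $B_{k-1}$. Then $l_kB_kl_k^{-1}$ tends to $l_{k-1}B_{k-1}l_{k-1}^{-1}$ as $z_k\to\infty$, so any large $z_k$ works. At the end, $p(z)=l_\ell\,p(0)$ lies in the big cell of $L_\lambda$. Thus $z\in D$.

Second, $D$ is open and closed in $\{\varphi=0\}$. As in Step 1, $\varphi$ vanishes at the fixed points of $\lambda$. By invariance it vanishes on $D$. So $\varphi=z_bz_c\psi$ for an invariant regular function $\psi$ on $X$. Lemma \ref{lem:crit} gives $d\varphi\neq0$ at the points of $D$ not fixed by $\lambda$, so $\psi\neq0$ there. Every fixed point in $X$ lies in the closure of the orbit of such a point. So $\psi$ has no zero on $D$.

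Finally, $\{\varphi=0\}$ is connected. The map $\Phi$ is flat, hence open, and it is surjective with connected fibres by Lemma \ref{lem:cell}. The level sets of the primitive character $\chi_\lambda$ are connected, so their preimages are connected too.
\end{proof}

\subsection{The quotient at a resonance}
Although $Y_t(C)$ is reducible at a resonance, its components become identified in the quotient.

\begin{prop}\label{pro:quot}
Assume \eqref{eq:ass}. Then $Y_t(\overline C)\git T^w$ is irreducible.
\end{prop}
\begin{proof}
Let $Y^\circ\subset Y_t(C)$ be the image of $\widehat Y^\circ$ if $C$ is noncentral, and all of $Y_t(C)$ if $C=\{1\}$. It is open, connected and Cohen--Macaulay. Call a component of $Y_t(\overline C)$ \emph{principal} if it meets $Y^\circ$.

Suppose that two principal components $Y_1,Y_2$ share a prime divisor $E$ that meets $Y^\circ$. By Proposition \ref{pro:sing}, some cocharacter $\lambda$ of $T^w$ fixes $E$ pointwise and acts nontrivially on each $Y_i$. The irreducible variety $Y_i\git\lambda$ has dimension less than $\dim Y_i$, and $E$ embeds in it as a closed subset. So $E$ maps onto it. Therefore $Y_1$, $E$ and $Y_2$ have the same image in $Y_t(\overline C)\git T^w$. By Hartshorne's theorem applied to $Y^\circ$, all principal components have the same image.

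Now take a point on another component. By Lemmas \ref{lem:flag} and \ref{lem:rep}(1), its first coordinate lies in $P_J$ for some $J\neq I$ containing $\supp\ii$. Choose $J$ minimal, and choose $\lambda$ with $P_\lambda=P_J$. Then $\lambda$ is fixed by $w$ and acts trivially on $\C^\ell$. Let $(y,z)$ be the limit of the point. If $y$ lies in a smaller standard parabolic subgroup whose index set contains $\supp\ii$, repeat the process. We may thus assume that $J$ is minimal for $y\in L_\lambda$.

Let $(y',z)$ be given by Lemma \ref{lem:rep}(2). It has the same image in the quotient as the original point. Suppose that $y'\in P_{J'}$ with $J'\supset\supp\ii$. Then its limit $y$ lies in $P_{J'}$, so $J'\supset J$, and hence $J'=I$. Therefore $(y',z)$ lies on a principal component. It follows that one principal component maps onto the quotient.
\end{proof}

\section{Wild character varieties and toric moment maps}
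\subsection{Gauss decompositions over an arbitrary $G$-variety}
\begin{thm}\label{thm:gen}
Let $M$ be a $G$-variety over $G$. Assume that $\dim\mu(M)>2r$ and that the preimage of the centre is empty or has codimension at least $2r$. Then, for all $\ii$ and $t$:
\begin{enumerate}
\item $Y_t(M)$ is nonempty and irreducible, of codimension $r$;
\item it contains a point $(m,z)$ with $(\mu(m),z)$ stable;
\item if $M$ is smooth, it is a reduced local complete intersection, which is normal if $r\geq2$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider
\[ \widetilde Y=\{(m,g,z)\in M\times G\times\C^\ell\mid (g^{-1}m,z)\in Y_t(M)\}\cong G\times Y_t(M). \]
If $\mu(m)$ is noncentral, the fibre of $\widetilde Y\to M$ over $m$ is $\widehat Y_t(\mu(m))$. It is nonempty, reduced and of pure codimension $r$. The part of $\widetilde Y$ over the centre has codimension at least $2r>r$ in $M\times G\times\C^\ell$. So every component of $\widetilde Y$ has codimension $r$ and dominates $M$.

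By Remark \ref{rem:katz}, there are finitely many resonant noncentral classes, each of dimension $2r$. So the class of $\mu(m)$ is noncentral and not resonant for general $m$. By \eqref{eq:hat} the general fibre is irreducible, which proves (1). Theorem \ref{thm:class}, applied to such a class, gives (2).

Let $M$ be smooth. Then $\widetilde Y$ is a local complete intersection, and it is smooth at the smooth points of the fibres just described. So it is reduced. We bound the codimension in $\widetilde Y$ of its singular locus, in three parts.
\begin{itemize}
\item Over the nonresonant noncentral classes it is at least two, by \eqref{eq:hat}.
\item Over the resonant noncentral classes it is at least two, because their preimage in $M$ is not dense and the fibres are reduced.
\item Over the centre it is at least $r$.
\end{itemize}
This proves (3).
\end{proof}

\subsection{The irregular Deligne--Simpson problem}
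We return to the setting of \S\ref{ss:wild}. Call the data \emph{small} if $\gen=0$ and either $n=0$, or $n=1$ and $Q_1=0$.

\begin{lem}\label{lem:big}
If the data are not small, then the varieties $M$ and $\overline M$ of \eqref{eq:M} satisfy the hypotheses of Theorem \ref{thm:gen}.
\end{lem}
\begin{proof}
Both varieties are products of blocks, one for each handle and one for each $a_j$ with $j\geq1$. The map $\mu$ is the inverse of the product of the moment maps of the blocks. We first show that on each block all fibres of the moment map have codimension at least $2r$.

For a tame block this holds because $\dim\cC_j\geq2r$. For a handle, the locus where $A$ is central has codimension $\dim G$. For noncentral $A$, the commutator $[A,B]$ determines $B$ up to the centralizer of $A$, which has codimension at least $2r$.

For an irregular block, fix $h_j$. By the corank formula of \S\ref{ss:wild}, the restriction of $\mu_j$ to this slice has rank at least $\dim G-\dim K$, where $K\subset H_j$ is the centralizer of $h_j$ and the Stokes multipliers. This is at least $\dim G/H_j\geq2r$, since $H_j$ is a proper Levi subgroup. The bound on the fibres follows. Fixing all blocks but one, we see that the preimage of the centre in $M$ or $\overline M$ has codimension at least $2r$.

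It remains to show that $\dim\mu(M)>2r$. If there is an irregular block, then $T$ does not centralize general Stokes multipliers. So $\dim K<\dim H_j$ at a general point, and the rank exceeds $2r$ there.

Otherwise there is a handle, or there are two tame blocks. The image of a handle contains $C\,C^{-1}$ for every class $C$. So it suffices to prove $\dim C_1C_2>\dim C_1$ for noncentral classes $C_1,C_2$. If this failed, we would have $\overline{C_1}\,y=\overline{C_1C_2}$ for all $y\in C_2$. Then $\overline{C_1}$ would be stable under right multiplication by $C_2C_2^{-1}$, which generates $G$. This is absurd.
\end{proof}

\begin{thm}\label{thm:irr}
Let $Q_0$ be steep and $h\in\cC_0$.
\begin{enumerate}
\item The variety $\mathfrak M(\cC)$ is empty if and only if $\gen=n=0$ and some nonzero $\lambda$ fixed by $h$ has $\delta(\lambda)=0$ and $\chi_\lambda(h)\neq1$. In all other cases it is irreducible.
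\item If the data are not small, then $\cR(\cC)$ is an irreducible reduced local complete intersection, and the relation in \eqref{eq:rel} has the expected codimension $\dim G$. It is normal if $G\neq SL_2$.
\end{enumerate}
\end{thm}
\begin{rema}
In the situation of (2), if $G\neq SL_2$ and the classes $\cC_j$ are closed, then $\mathfrak M(\cC)$ is normal.
\end{rema}
\begin{proof}[Proof of Theorem \ref{thm:irr}]
Take $\ii$ and $t$ from Proposition \ref{pro:dict}. If the data are not small, apply Lemma \ref{lem:big} and Theorem \ref{thm:gen} to $M$ and $\overline M$.

If they are small, then $\mathfrak M(\cC)=Y_t(\overline C)\git T^w$, with $C=\cC_1^{-1}$ or $C=\{1\}$. Under \eqref{eq:ass}, this is nonempty and irreducible by Theorem \ref{thm:class} and Proposition \ref{pro:quot}.

The remaining case is $n=0$ with $J=\supp\ii\neq I$. By Proposition \ref{pro:dict}(2) and the first two parts of Lemma \ref{lem:sym}, which do not use \eqref{eq:ass}, we have
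\begin{equation}\label{eq:delta}
w\lambda=\lambda\text{ and }\delta(\lambda)=0\iff\langle\alpha_i,\lambda\rangle=0\text{ for all }i\in\supp\ii .
\end{equation}
For these $\lambda$ we have $\chi_\lambda(h)=\chi_\lambda(t)$. So the condition for emptiness is the one in Lemma \ref{lem:cell}.

If $Z_\ii(t)$ is nonempty, it is the product of the analogous varieties for the simple factors of the derived group of the Levi subgroup of $P_J$. These factors are simply connected, and each subword satisfies \eqref{eq:ass}. By Proposition \ref{pro:quot}, $\mathfrak M(\cC)$ is the image of a product of irreducible varieties.
\end{proof}

\begin{thm}\label{thm:ds}
Let $Q_0$ be steep. Then $\cR(\cC)$ contains an irreducible Stokes representation if and only if neither of the cases {\rm(a)} and {\rm(b)} of the Introduction occurs. When it does, $\cR(\cC)$ is an irreducible variety of the expected dimension.
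\end{thm}
\begin{proof}
If the data are not small, combine Lemma \ref{lem:big}, Theorem \ref{thm:gen} and Proposition \ref{pro:dict}. If they are small, Proposition \ref{pro:dict}(3) reduces the question to the existence of a stable point in $Y_t(C)$.

Let $n=0$. By \eqref{eq:delta}, some nonzero $\lambda$ fixed by $h$ has $\delta(\lambda)=0$ exactly when $\supp\ii\neq I$. Such a $\lambda$ fixes every point, so no point is stable. If $\supp\ii=I$, Theorem \ref{thm:class} applies. A cocharacter $\lambda$ of $T^w$ has exactly two nonzero weights on $\C^\ell$ if and only if $\delta(\lambda)=1$. Since $t=h\,p(0)$, resonance is the second alternative in (a).

Let $n=1$, so that $C=\cC_1^{-1}$. Suppose that $\varepsilon$ is orthogonal to $\alpha_i$ for all $i\in\supp\ii$. Then $p(0)$ fixes $v_\varepsilon$, so $h$ acts on it by $\varepsilon(t)$. In type $A$, the standard representation and its dual give the same resonance condition. By \eqref{eq:delta} and Remark \ref{rem:katz}, resonance is therefore case (b). In both cases we conclude by Theorem \ref{thm:class}.
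\end{proof}

\begin{exa}
Take $G=SL_2$ with a single pole of slope two on $\mathbb P^1$, as for Weber's equation. Then $\delta=1$, and (a) says that an irreducible solution exists exactly when $h\neq1$. If $G$ has type $D_r$ with $r\geq4$, or is exceptional, then (b) never occurs. For these groups, every problem with a steep point and at least one more singular point has a solution.
\end{exa}

\begin{coro}\label{cor:rigid}
Let $Q_0$ be steep, and suppose that the expected dimension of $\cR(\cC)$ is $\dim\mathbf H$. If there is an irreducible connection with these formal data, then every connection with these formal data is isomorphic to it.
\end{coro}
\begin{proof}
Its orbit is closed and has dimension $\dim\mathbf H$. By Theorem \ref{thm:ds}, it is all of $\cR(\cC)$.
\end{proof}
For Airy connections, physical rigidity was proved by A.~Hohl and K.~Jakob \cite{HJ}.

\subsection{Toric moment maps on symplectic double groupoids}
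Let $\mathcal G_{2k}$ be the symplectic double groupoid of \cite{Alv} that integrates the Poisson groupoid $(G/B_+)^{2k-1}\times G$. Let $G^*$ be the group of pairs $(x,y)\in B_+\times B_-$ with $[x]_0[y]_0=1$. In \cite{Alv}, $\mathcal G_{2k}$ is obtained by gluing two fission spaces $G\times G^*$ to a sphere with $2k-1$ further holes, each carrying a flag and a unipotent monodromy.

After choosing generators, a point of $\mathcal G_{2k}$ consists of $(x_1,y_1),(x_2,y_2)\in G^*$, an element $g\in G$, Borel subgroups $B_i$ and unipotent elements $u_i\in B_i$, subject to
\[ g^{-1}\,y_1^{-1}x_1\,u_1\cdots u_{2k-1}\,g=y_2^{-1}x_2 . \]
Up to inverting its components, the $T^2$-valued moment map is $([x_1]_0,[x_2]_0)$.

\begin{coro}
The moment map $\mathcal G_{2k}\to T^2$ is flat and surjective, with reduced irreducible fibres.
\end{coro}
\begin{proof}
Fix $(t_1,t_2)\in T^2$. Let $M$ be the smooth variety of tuples $(x_1,y_1,g,B_i,u_i)$ with $[x_1]_0=t_1$. Let $G$ act by right translation on $g$, and let $\mu$ be the left side of the relation. The fibre over $(t_1,t_2)$ is then $Y_{t_2^2}(M)$ for the empty word.

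The image of $\mu$ contains $N_-t_1^2N_+$, so it contains every noncentral class. The map $(x_1,y_1)\mapsto y_1^{-1}x_1$ is injective for fixed $t_1$, so the preimage of the centre has codimension at least $2\dim N_+\geq2r$. Theorem \ref{thm:gen} applies. Flatness follows because all fibres have codimension $2r$ in the smooth variety $\mathcal G_{2k}$.
\end{proof}

\appendix
\section{Stokes data at a steep singularity}\label{app}
Here we prove Proposition \ref{pro:dict}. The passage from Stokes data to braids is known \cite{BBMY,HJ}; we include it to fix the formulae. Write $Q=Q_0$, and choose $\zeta$ so that the direction $\arg\zeta=0$ is not singular.

\subsection{The braid of an irregular type}
For small $\epsilon>0$, consider the path $q(\theta)=Q(\epsilon e^{i\theta})$ in $\mathfrak t_{\rm reg}$, for $0\le\theta\le2\pi$. Away from the singular directions, the roots with $\operatorname{Im}\alpha(q(\theta))<0$ form a positive system. We take the one at $\theta=0$ as $R_+$.

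Each $\alpha(q(\theta))$ turns strictly clockwise. So the roots that leave the positive system near $d_j$ are exactly those supporting $d_j$. Write the positive system after $d_j$ as $u_1\cdots u_jR_+$, with $u_j\in W$. Then $\Sto_{d_j}$ is the conjugate of $N_+\cap\bar u_jN_-\bar u_j^{-1}$ by $\bar u_1\cdots\bar u_{j-1}$.

Let $\mathbf j$ be the concatenation of reduced words for $u_1,\dots,u_s$. By \S\ref{ss:words}, there is a $T$-equivariant isomorphism $S\mapsto\tilde z$ from $\prod_j\Sto_{d_j}$ to the domain of $p_{\mathbf j}$ such that
\[ S_1^{-1}\cdots S_s^{-1}=p_{\mathbf j}(\tilde z)\,p_{\mathbf j}(0)^{-1}. \]
The continuation of $Q$ is $wQ$ with $w=u_1\cdots u_s$. Hence $h\,p_{\mathbf j}(0)\in T$.

\subsection{Removing a full twist}
The braid group of $W$ is $\pi_1(\mathfrak t_{\rm reg}/W)$, and the monoid of positive braids embeds in it \cite{Bri,Del}. Suppose that along a path the roots cross the real axis only transversally and clockwise. Then the path represents the positive braid obtained by listing its wall crossings, after a small perturbation. Thus $q$ represents $\mathbf j$.

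Consider $q'(\theta)=e^{i\theta}q(\theta)$, which has the same endpoints as $q$. If $\sigma_\alpha>1$, then $\alpha(q')$ still turns strictly clockwise for small $\epsilon$. If $\sigma_\alpha=1$, then $\epsilon\,\alpha(q')$ stays close to a constant. This constant is not real, because the direction $0$ is not singular. So $q'$ represents a positive word $\ii$ with product $w$.

The path $q$ is homotopic to $q'$ followed by the loop $e^{-i\theta}q'(2\pi)$. Each half of this loop crosses every wall once. Hence $\mathbf j$ and $\ii\,\mathbf w_0\mathbf w_0$ are the same positive braid, where $\mathbf w_0$ is a reduced word for the longest element of $W$. We obtain coordinates $(z,n_+,n_-)\in\C^\ell\times N_+\times N_-$ on the Stokes data, with $S\mapsto z$ equivariant for $T$, such that
\[ S_1^{-1}\cdots S_s^{-1}=p_\ii(z)\,n_+n_-\,p_\ii(0)^{-1}. \]

\begin{proof}[Proof of Proposition \ref{pro:dict}]
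(1) The torus acts transitively on the closed class $\cC_0$, and the stabilizer of $h$ is $T^w$. For $h_0=h$, the relation \eqref{eq:rel} reads $\mu(m)S_1^{-1}\cdots S_s^{-1}=h$. In the new coordinates this is
\[ \mu(m)\,p_\ii(z)=t\,n_-^{-1}n_+^{-1},\qquad t=h\,p_\ii(0). \]
It says that $(m,z)\in Y_t(M)$, and it expresses $n_\pm$ as regular functions of $(m,z)$. The same argument applies to $\overline M$.

(2) The weights of $T$ on $\prod_j\Sto_{d_j}$ are the $\beta_k$, together with each root once. On the other hand, a $w$-orbit of $e$ roots of slope $\sigma$ contributes $e\sigma$ root subgroups in one turn. Now sum over the $w$-stable set of roots with $\langle\alpha,\lambda\rangle>0$.

(3) Suppose that a proper parabolic subgroup $P$ shows the representation to be reducible. It contains the exponential torus at $a_0$, whose centralizer is $T$, so it contains $T$. Then $P=P_\lambda$, where $\lambda$ is the sum of the coroots of the roots in its unipotent radical. This cocharacter is fixed by $w$, because $h\in P$ normalizes $T$. Since $\mu(m)$ and all the $S_j$ lie in $P_\lambda$, the point $(\mu(m),z)$ has a limit under $\lambda$. So it is not stable.

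Conversely, suppose that $(\mu(m),z)$ has a limit under a nonzero cocharacter $\lambda$ of $T^w$. The limit still satisfies the equations of \eqref{eq:Y}. So $n_\pm$, and therefore all the $S_j$, have limits as well. Thus $P_\lambda$ contains $T$, $h$, $\mu(m)$ and the $S_j$. For small data these are all the generators, so the representation is reducible.
\end{proof}

\end{document}
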